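\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zag}{\mathscr{L}}
\newcommand{\Cond}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[A uniform second moment of symmetric-square $L$-functions]{A uniform second moment estimate for Maass form symmetric-square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

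\begin{abstract}
We bound the second moment of $L(\sym^2u_j,1/2+it)$ over $T<t_j\le T+G$, uniformly in $t$ and $G$. For $|t|\ll T$ the mean Lindel\"of estimate follows as soon as $G\ge\max(T^{1/5},|t|^{2/3}T^{-1/3})$. Balkanova and Frolenkov obtained it under the further hypotheses $G\gg T^{1+\epsilon}/t$ and $t\ll T^{6/7-\epsilon}$. As a consequence, their threshold $|t|\ge t_j^{2/3+\delta}$ for hybrid subconvexity is lowered to $|t|\ge t_j^{2/5+\delta}$. At $|t|=2T$, where the conductor drops, we reach intervals of length one. For $G\ge T^{1+\delta}/|t|$ and $|t|\le(2-\delta)T$ we also prove an asymptotic formula.
\end{abstract}

\keywords{Symmetric-square $L$-functions, moments, subconvexity, Zagier $L$-series}
\subjclass[2020]{Primary: 11F66, 11F72, 11L05}

\maketitle

\section{Introduction}

Let $u_j$ run over the Hecke--Maass cusp forms for $SL_2(\mathbb{Z})$, with spectral parameters $t_j>0$ and harmonic weights $\alpha_j$. The convexity bound for $L(\sym^2u_j,1/2+it)$ is $\Cond(t_j,t)^{1/4+\epsilon}$, where
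\[
\Cond(r,t)=(1+|t|)(1+|t+2r|)(1+|t-2r|).
\]
One can improve on it by proving the mean Lindel\"of estimate
\begin{equation}\label{ML}
\sum_{T<t_j\le T+G}\alpha_j|L(\sym^2u_j,1/2+it)|^2\ll T^{1+\epsilon}G
\end{equation}
for sufficiently small $G$. Khan and Young \cite[Theorems 1.1 and 1.3]{KY} established \eqref{ML} in two ranges.

\begin{thm}[Khan--Young]\label{thm:KY}
The estimate \eqref{ML} holds if $T^{3/2+\delta}G^{-3/2}\le t\le(2-\delta)T$ for a fixed $\delta>0$. It also holds if $G\ge T^{1/5+\epsilon}$ and $0\le t\ll T^{\epsilon}$.
\end{thm}

The first range gives subconvexity for $t_j^{6/7+\delta}\le t\le(2-\delta)t_j$. Balkanova and Frolenkov \cite[Theorem 1.3]{BF} reached $t_j^{2/3+\delta}\le t\le t_j^{6/7-\delta}$ by means of the next theorem.

\begin{thm}[Balkanova--Frolenkov]\label{thm:BF}
The estimate \eqref{ML} holds if
\[
G\gg\max\bigl(t^{2/3}T^{-1/3},\,T/t\bigr)T^{\epsilon}\quad\hbox{and}\quad t\ll T^{6/7-\epsilon}.
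\]
\end{thm}

Our main result is a single bound with no restriction on $t$.

\begin{thm}\label{thm:main}
For $1\le G\le T$ and all real $t$,
\begin{equation}\label{main}
\sum_{T<t_j\le T+G}\alpha_j|L(\sym^2u_j,1/2+it)|^2\ll_\epsilon
T^{\epsilon}\left(TG+\Bigl(|t|+\frac{T}{G}\Bigr)\Bigl(\frac{|4T^2-t^2|}{TG}\Bigr)^{1/2}\right).
\end{equation}
In particular, \eqref{ML} holds for $G_0\le G\le T$, where
\[
G_0=\begin{cases}
T^{1/5}, & |t|\le T^{4/5},\\
|t|^{2/3}T^{-1/3}, & T^{4/5}<|t|\le T,\\
(1+||t|-2T|)^{1/3}, & T<|t|\le 3T,\\
|t|^{4/3}T^{-1}, & 3T<|t|\le T^{3/2}.
\end{cases}
\]
\end{thm}

Take $T=t_j-1$ and $G\asymp G_0$, and use the bound $\alpha_j\gg t_j^{-\epsilon}$ of \cite{Iw90}. This gives the following estimates for individual forms.

\begin{cor}\label{cor:sub}
We have
\[
L(\sym^2u_j,1/2+it)\ll t_j^{\epsilon}\cdot\begin{cases}
t_j^{3/5}, & |t|\le t_j^{4/5},\\
(t_j|t|)^{1/3}, & t_j^{4/5}<|t|\le t_j,\\
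t_j^{1/2}(1+||t|-2t_j|)^{1/6}, & t_j<|t|\le 3t_j,\\
|t|^{2/3}, & 3t_j<|t|\le t_j^{3/2}.
\end{cases}
\]
These bounds are subconvex whenever $t_j^{2/5+\delta}\le|t|\le t_j^{3/2}$ and $||t|-2t_j|\ge t_j^{\delta}$.
\end{cor}

At the special point $1/2+2it_j$ the conductor has the same size as at the central point. There we can treat intervals of length one.

\begin{cor}\label{cor:special}
For $T\ge1$,
\[
\sum_{T<t_j\le T+1}\alpha_j|L(\sym^2u_j,1/2+2it_j)|^2\ll T^{1+\epsilon}.
\]
\end{cor}

For $G\le T^{1-\delta}$, in the range of Theorem \ref{thm:BF} and in the first range of Theorem \ref{thm:KY}, the smoothed moment can be evaluated with a power saving. The gamma factor $L_\infty$ below is defined in \eqref{Linf}, and $\gamma$ is Euler's constant.

\begin{thm}\label{thm:asymp}
Fix $\delta>0$ and a real-valued Schwartz function $f$. For $0<|t|\le(2-\delta)T$ and $T^{1+\delta}/|t|\le G\le T^{1-\delta}$,
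\begin{multline*}
\sum_{j}\alpha_jf\Bigl(\frac{t_j-T}{G}\Bigr)|L(\sym^2u_j,1/2+it)|^2
=\frac{2}{\pi^2}\int_0^{\infty}f\Bigl(\frac{r-T}{G}\Bigr)\mathcal{P}(r,t)\,r\,dr\\
+O\Bigl(T^{\epsilon}\bigl(|t|(T/G)^{1/2}+(TG|t|)^{1/2}\bigr)\Bigr),
\end{multline*}
where
\[
\mathcal{P}(r,t)=2|\zeta(1+2it)|^2\,\Re\Bigl(\frac{L_\infty'}{L_\infty}(1/2+it,r)+\gamma+2\frac{\zeta'}{\zeta}(1+2it)\Bigr).
\]
\end{thm}

Theorem \ref{thm:main} contains Theorems \ref{thm:KY} and \ref{thm:BF}, and its proof uses neither. For $t=T^{\theta}$ it shortens the interval by a power of $T$ when $0<\theta<4/5$ and when $6/7<\theta<1$. For instance, at $t=T^{1/2}$ the length drops from $T^{1/2}$ to $T^{1/5}$. The range $|t|>(2-\delta)T$ is not covered by the earlier theorems, although Khan and Young remark that their method also applies for $t$ somewhat larger than $2T$. For $\theta=0$, for $4/5\le\theta\le6/7$ and for $T\ll t\le(2-\delta)T$ we obtain the same lengths as before. The Lindel\"of hypothesis predicts \eqref{ML} with $G=1$ for every $t\ll T$. We prove this only when $||t|-2T|\ll T^{\epsilon}$, and Remark \ref{rem:limit} describes what is missing elsewhere.

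We mention some related work. At the central point, Frolenkov \cite{Fr} gave a second proof of the exponent $1/5$, and the twisted second moment is studied in \cite{BF2}. Wang, Wang and Zhu \cite{WWZ} reached the same exponent for shifted convolution sums. When $|t|$ and $|t\pm2t_j|$ are all comparable, subconvexity with a small saving is a case of Nelson's theorem \cite{NelStd}. For fixed $u_j$ and $t\to\infty$, Lin, Nunes and Qi \cite{LNQ} proved the bound $|t|^{3/5+\epsilon}$.

The overall plan of the proof is that of Khan and Young, which builds on \cite{IM} and \cite{Lam}. We apply the Kuznetsov formula, then Poisson summation in the two variables and in the modulus, and finally Heath-Brown's quadratic large sieve. Three observations make the argument uniform.

The first concerns the test function. Both \cite{KY} and \cite{BF} point out that Airy-type transitions occur in the integral transforms. In our arrangement, stationary points degenerate only for the part of the test function that oscillates with frequency about $|t|/T$. Such frequencies are present exactly when $G\ll T/|t|$. We never evaluate their contribution. The test function is split into a high-frequency part and a low-frequency part, the latter containing the bad frequencies. The low-frequency part is small and spread over a long interval. By positivity it can be replaced, at the cost of a factor $T^{\epsilon}$, by a majorant whose frequencies all lie below the bad range.

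The second observation is an exact summation formula over the modulus, Lemma \ref{lem:sumc}, which needs no parity or coprimality conditions. It produces the coefficients of two Zagier $L$-series, the objects that \cite{BF} reaches through a Voronoi formula. Its shape was suggested by Nelson's decomposition of $|\theta|^2$ into Eisenstein series \cite{NelTheta}, but the proof uses only the reciprocity law for Gauss sums.

The third observation is that the derivative of the final phase is exactly proportional to $4T^2-t^2$, see \eqref{thetaprime}. Hence the transition through $|t|=2T$ needs no separate treatment.

Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:summation} proves the summation formula. Section \ref{sec:Kloost} states the key estimate for sums of Kloosterman sums. The integrals it involves are studied in Section \ref{sec:transforms}, and it is proved in Section \ref{sec:proofprop}. Sections \ref{sec:proofmain} and \ref{sec:proofasymp} deduce the theorems.

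\section{Notation and preliminaries}\label{sec:prelim}

We write $e(x)=\exp(2\pi ix)$, and a star on a sum restricts it to reduced residue classes. Throughout, $T$ is large, $\eta>0$ is small and fixed, and
\[
Z=T^{\eta},\qquad \Delta=|4T^2-t^2|.
\]
The notation $X\lesssim X'$ means $X\ll_\eta Z^{c}X'$ for some absolute constant $c$. The letter $A$ denotes an arbitrarily large constant, and a quantity is \emph{negligible} if it is $O(T^{-A})$. A \emph{bump function} is a smooth function, supported in a fixed compact subset of $(0,\infty)^d$, whose derivatives of each order $\ge0$ are $O(1)$. We fix a real bump function $U$ supported in $[1/2,2]$ such that $\sum_{n\in\mathbb{Z}}U(x/2^n)=1$ for $x>0$. We also fix a real, even, smooth function $\Theta$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$.

\subsection{Maass forms}
Let $\lambda_j(n)$ be the Hecke eigenvalues of $u_j$ and let $\rho_j(1)$ be the first Fourier coefficient of the $L^2$-normalized form. Put $\alpha_j=|\rho_j(1)|^2/\cosh(\pi t_j)$ and $\tau_{ir}(n)=\sum_{ab=n}(a/b)^{ir}$. Suppose that $h$ is even, holomorphic for $|\Im r|\le1$, and $O((1+|r|)^{-3})$ there. The Kuznetsov formula \cite[Theorem 2.2]{Mot} reads
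\begin{multline}\label{Kuz}
\sum_j\alpha_j\lambda_j(m)\lambda_j(n)h(t_j)+\frac1\pi\int_{\R}\frac{\tau_{ir}(m)\tau_{ir}(n)}{|\zeta(1+2ir)|^2}h(r)\,dr\\
=\frac{\delta_{m,n}}{\pi^2}\int_{\R}r\tanh(\pi r)h(r)\,dr+\sum_{c\ge1}\frac{S(m,n;c)}{c}\check h\Bigl(\frac{4\pi\sqrt{mn}}{c}\Bigr),
\end{multline}
where
\begin{equation}\label{hcheck}
\check h(x)=\frac{2i}{\pi}\int_{\R}J_{2ir}(x)\frac{rh(r)}{\cosh\pi r}\,dr
=\frac{2}{\pi^2}\int_{\R}\cos(x\cosh v)\int_{\R}r\tanh(\pi r)h(r)e^{-2irv}\,dr\,dv .
\end{equation}
The second expression comes from the Mehler--Sonine integral. The spectral large sieve \cite[Theorem 2]{DI} states that for $X,M\ge1$
\begin{equation}\label{LS}
\sum_{t_j\le X}\alpha_j\Bigl|\sum_{n\le M}b_n\lambda_j(n)\Bigr|^2+\int_{-X}^{X}\frac{|\sum_{n\le M}b_n\tau_{ir}(n)|^2}{|\zeta(1+2ir)|^2}\,dr\ll M^{\epsilon}(X^2+M)\sum_{n\le M}|b_n|^2.
\end{equation}

The function $L(\sym^2u_j,s)=\zeta(2s)\sum_{n}\lambda_j(n^2)n^{-s}$ becomes entire and invariant under $s\mapsto1-s$ after multiplication by $L_\infty(s,t_j)$, where
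\begin{equation}\label{Linf}
L_\infty(s,r)=\pi^{-3s/2}\Gamma\Bigl(\frac s2\Bigr)\Gamma\Bigl(\frac s2+ir\Bigr)\Gamma\Bigl(\frac s2-ir\Bigr).
\end{equation}
With $U_\eta(x)=x^{-\eta}U(x)$, define
\begin{equation}\label{Aj}
A_j(N,t)=\sum_{n}\frac{\lambda_j(n^2)}{n^{1/2+it}}U_\eta\Bigl(\frac nN\Bigr).
\end{equation}

\begin{lem}\label{lem:afe}
If $t_j\le2T$ and $|t|\le T^7$, then
\[
|L(\sym^2u_j,1/2+it)|^2\lesssim\sum_{N}\int_{t-Z}^{t+Z}|A_j(N,t')|^2dt'+T^{-A},
\]
where $N$ runs over the powers of $2$ with $1\le N\le Z\,\Cond(t_j,t)^{1/2}$.
\end{lem}

\begin{proof}
By the approximate functional equation \cite[Theorem 5.3]{IK}, the modulus of the $L$-value is at most twice that of
\[
\frac{1}{2\pi i}\int_{(2)}\frac{L_\infty(1/2+it+w,t_j)}{L_\infty(1/2+it,t_j)}\zeta(1+2it+2w)\sum_{n}\frac{\lambda_j(n^2)}{n^{1/2+it+w}}\,e^{w^2}\frac{dw}{w}.
\]
For fixed $\Re w>0$, Stirling's formula bounds the quotient by $O(\Cond(t_j,t)^{\Re w/2}e^{3|w|})$. Insert the partition of unity $U(n/N)$. The terms with $N>Z\,\Cond(t_j,t)^{1/2}$ are negligible, as we see by moving the contour far to the right. In the other terms we move it to $\Re w=\eta$, truncate at $|\Im w|=Z$ and apply Cauchy's inequality.
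\end{proof}

\subsection{Zagier $L$-series}
For $a\ge1$ and $q\in\mathbb{Z}$ let
\[
\varrho_a(q)=\#\{x\Mod{2a}:x^2\equiv q\Mod{4a}\},\qquad \upsilon_a(q)=\sum_{b\mid a}\mu(a/b)\varrho_b(q),
\]
and let $\Zag_q(s)=\zeta(2s)\sum_{a\ge1}\upsilon_a(q)a^{-s}$. These vanish unless $q\equiv0,1\Mod 4$. By \cite[Proposition 3]{Zag} we have $\Zag_0(s)=\zeta(2s-1)$. If $q=Dl^2\ne0$, where $D$ is $1$ or a fundamental discriminant, then
\[
\Zag_q(s)=L(s,\chi_D)\sum_{l_1l_2\mid l}\mu(l_1)\chi_D(l_1)l_1^{-s}l_2^{1-2s}.
\]
The finite sum is $O(l^{\epsilon})$ for $\Re s\ge1/2$. Heath-Brown's large sieve \cite{HB} therefore gives, for $Q\ge1$ and real $t$,
\begin{equation}\label{HB}
\sum_{0<|q|\le Q}|\Zag_q(1/2+it)|^2\ll\bigl(Q(1+|t|)\bigr)^{\epsilon}\Bigl(Q+\sqrt{Q(1+|t|)}\Bigr);
\end{equation}
see \cite[Section 3]{KY} and \cite[Section 3]{BF}. For a fixed real bump function $U_0$ and $M>0$, put
\[
B_q(M,t)=\sum_{a\ge1}\frac{\upsilon_a(q)}{a^{1/2+it}}U_0\Bigl(\frac aM\Bigr).
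\]

\begin{lem}\label{lem:B}
We have $B_0(M,t)\ll M^{1/2}$, and for every $Q>0$
\[
\sum_{q\ne0}\frac{|B_q(M,t)|^2}{(1+|q|/Q)^{2}}\ll\bigl((1+Q)(1+|t|)\bigr)^{\epsilon}\Bigl(Q+\sqrt{Q(1+|t|)}+\frac{M\sqrt Q}{(1+|t|)^{A}}\Bigr).
\]
\end{lem}

\begin{proof}
The coefficient $\upsilon_a(0)$ is Euler's function of $\sqrt a$ if $a$ is a square, and is zero otherwise. This proves the first bound. For $q\ne0$, Mellin inversion gives
\[
B_q(M,t)=\frac1{2\pi i}\int_{(2)}\widetilde U_0(w)M^w\frac{\Zag_q(1/2+it+w)}{\zeta(1+2it+2w)}\,dw .
\]
Move the contour to $\Re w=0$. We cross a pole only if $q$ is a square, and then the residue is $O(q^{\epsilon}M^{1/2}(1+|t|)^{-A})$. On the new line we use $1/\zeta(1+iy)\ll\log(2+|y|)$, Cauchy's inequality, and \eqref{HB} in dyadic ranges of $q$. This proves the second bound for $Q\ge1$. For $Q<1$ the left-hand side is $O(Q^2)$ times its value at $Q=1$, which suffices.
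\end{proof}

\subsection{Oscillatory integrals}
We use stationary phase with parameters in the following standard form; see \cite[Section 7.7]{Hor}, \cite[Section 1.1]{Sog} and also \cite{KPY}.

\begin{lem}\label{lem:SP}
Let $b\ge1$ be fixed. Let $\varphi(y,s)$ and $g(y,s)$ be smooth functions of $y\in\R^d$, $|y|<2b$, and of a vector of parameters $s$. Suppose that $\varphi$ is real, that $g$ vanishes for $|y|>b$, and that both functions and their partial derivatives of each order are $O(1)$. For $\lambda\ge1$ put $I(s)=\int g(y,s)e^{i\lambda\varphi(y,s)}dy$.
\begin{enumerate}
\item[(a)] If $|\nabla_y\varphi|\gg1$ on the support of $g$, then $I(s)\ll\lambda^{-A}$.
\item[(b)] Suppose that for each $s$ there is a point $y(s)$ with $|y(s)|\le b$ and $|\nabla_y\varphi(y,s)|\asymp|y-y(s)|$. Then $I(s)=\lambda^{-d/2}e^{i\lambda\varphi(y(s),s)}w(s)$, where $w$ and its derivatives of each order are $O(1)$.
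\end{enumerate}
\end{lem}

\section{A summation formula involving Zagier $L$-series}\label{sec:summation}

For integers $k_1,k_2$ and $c\ge1$ define
\begin{equation}\label{Rdef}
R(k_1,k_2;c)=\sideset{}{^*}\sum_{\substack{d\Mod c\\ dk_1\equiv k_2\Mod c}}\ \sum_{m\Mod c}e\Bigl(\frac{dm^2-k_2m}{c}\Bigr).
\end{equation}

\begin{lem}\label{lem:poisson}
For $F\in C_c^{\infty}(\R^2)$,
\[
\sum_{m,n\in\mathbb{Z}}S(m^2,n^2;c)e\Bigl(\frac{2mn}{c}\Bigr)F(m,n)
=\sum_{k_1,k_2\in\mathbb{Z}}\frac{R(k_1,k_2;c)}{c}\iint F(x,y)e\Bigl(-\frac{k_1x+k_2y}{c}\Bigr)dx\,dy.
\]
\end{lem}

\begin{proof}
By Poisson summation modulo $c$, the coefficient of the integral is
\[
\frac1{c^2}\sideset{}{^*}\sum_{d\Mod c}\ \sum_{m,n\Mod c}e\Bigl(\frac{\bar d(m+dn)^2+k_1m+k_2n}{c}\Bigr).
\]
Replace $m$ by $-d(m+n)$. The numerator becomes $dm^2-dk_1m+(k_2-dk_1)n$, and it remains to sum over $n$.
\end{proof}

\begin{lem}\label{lem:sumc}
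Let $k_1k_2\ne0$, $\sigma=\sgn(k_1k_2)$ and $F\in C_c^\infty(0,\infty)$. Then
\[
\sum_{c\ge1}\frac{R(k_1,k_2;c)}{\sqrt c}e\Bigl(\frac{k_1k_2}{4c}\Bigr)F(c)
=e\Bigl(\frac{\sigma}{8}\Bigr)\sum_{\ell\mid(k_1,k_2)}\sum_{q\in\mathbb{Z}}(-1)^{\ell q}\,
\frac{\upsilon_{|a_1|}(q)\upsilon_{|a_2|}(q)}{\sqrt{2|a_1a_2|}}\widehat F\Bigl(\frac{q}{4a_1a_2}\Bigr),
\]
where $a_i=k_i/\ell$ and $\widehat F(y)=\int F(c)e(-cy)\,dc$.
\end{lem}

\begin{proof}
For $a\ne0$ let
\[
g_\nu(d,a)=\sum_{\substack{x\Mod{2a}\\ x\equiv\nu\Mod2}}e\Bigl(\frac{dx^2}{4a}\Bigr).
\]
Suppose that $q\equiv\nu\Mod4$ with $\nu\in\{0,1\}$. We detect the condition $a\mid(x^2-q)/4$ in $\varrho_{|a|}(q)$ by additive characters and group the fractions $d/a$ by their reduced denominators. M\"obius inversion then gives
\begin{equation}\label{upsilon}
\sideset{}{^*}\sum_{d\Mod a}g_\nu(d,a)e\Bigl(-\frac{dq}{4a}\Bigr)=|a|\,\upsilon_{|a|}(q).
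\end{equation}

\emph{Step 1: a parametrization.} Given $d$ as in \eqref{Rdef}, write $dk_1-k_2=cb_0$ and $\ell=(b_0,k_1)$. Then $\ell\mid k_2$, and $b=b_0/\ell$ satisfies
\begin{equation}\label{dab}
da_1-cb=a_2,\qquad(b,a_1)=1.
\end{equation}
Both $\ell$ and the class of $b$ modulo $a_1$ depend only on $d$ modulo $c$. Choose $d_1$ in a fixed reduced residue system modulo $a_1$, and $b'\in\mathbb{Z}$, so that $bd_1-a_1b'=1$. Put $d_2=dd_1-cb'$. Then
\[
\begin{pmatrix}a_2&d_2\end{pmatrix}=\begin{pmatrix}d&c\end{pmatrix}\begin{pmatrix}a_1&d_1\\-b&-b'\end{pmatrix},
\]
and the matrix has determinant $1$. Hence
\begin{equation}\label{triples}
(a_2,d_2)=1,\qquad a_1d_2-a_2d_1=c.
\end{equation}
Conversely, take $\ell\mid(k_1,k_2)$, an element $d_1$ of the residue system, and $d_2$ satisfying \eqref{triples}. If $bd_1\equiv1\Mod{a_1}$, then $d=(a_2+cb)/a_1$ is an integer, well defined modulo $c$. It satisfies \eqref{dab}, and it is coprime to $c$ by the same matrix identity. Thus the classes $d$ in \eqref{Rdef} correspond bijectively to the triples $(\ell,d_1,d_2)$.

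\emph{Step 2: the Gauss sum.} We claim that the inner sum $\mathcal{G}$ in \eqref{Rdef} is
\begin{equation}\label{Gauss}
\mathcal{G}=\Bigl(\frac{c}{2|a_1a_2|}\Bigr)^{1/2}e\Bigl(\frac\sigma8-\frac{k_1k_2}{4c}\Bigr)\sum_{\nu=0,1}(-1)^{\ell\nu}g_\nu(d_1,a_1)g_\nu(-d_2,a_2).
\end{equation}
By \eqref{dab} we have $d/c=b/a_1+a_2/(a_1c)$. Expand
\[
e\Bigl(\frac{bm^2}{a_1}\Bigr)=\frac1{|a_1|}\sum_{r\Mod{a_1}}\xi(r)e\Bigl(\frac{rm}{a_1}\Bigr),\qquad
\xi(r)=\sum_{n\Mod{a_1}}e\Bigl(\frac{bn^2-rn}{a_1}\Bigr).
\]
The substitution $n\mapsto d_1n$ shows that $\xi(r)=e(-d_1r^2/(4a_1))g_r(d_1,a_1)$ for every integer $r$. Letting $m$ run modulo $a_1c$, we obtain
\[
\mathcal{G}=\frac1{a_1^2}\sum_{r\Mod{a_1}}\xi(r)\sum_{m\Mod{a_1c}}e\Bigl(\frac{a_2m^2+(rc-\ell a_1a_2)m}{a_1c}\Bigr).
\]
The reciprocity law \cite[Theorem 1.2.2]{BEW} states that, for integers $n_1,n_2,n_3$ with $n_1n_3\ne0$,
\[
\sum_{m\Mod{n_3}}e\Bigl(\frac{n_1m^2+n_2m}{n_3}\Bigr)=\Bigl|\frac{n_3}{2n_1}\Bigr|^{1/2}e\Bigl(\frac{\sgn(n_1n_3)}{8}\Bigr)\sum_{n\Mod{2n_1}}e\Bigl(-\frac{(n_3n+n_2)^2}{4n_1n_3}\Bigr).
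\]
Apply it to the sum over $m$ and put $x=r+a_1n$. Since $\xi$ has period $a_1$,
\[
\mathcal{G}=\frac{e(\sigma/8)}{a_1^2}\Bigl|\frac{a_1c}{2a_2}\Bigr|^{1/2}\sum_{x\Mod{2a_1a_2}}\xi(x)\,e\Bigl(-\frac{cx^2}{4a_1a_2}+\frac{\ell x}{2}-\frac{k_1k_2}{4c}\Bigr).
\]
By \eqref{triples} we have $\xi(x)e(-cx^2/(4a_1a_2))=g_x(d_1,a_1)e(-d_2x^2/(4a_2))$. The summand therefore has period $2a_2$, and \eqref{Gauss} follows.

\emph{Step 3: the sum over $c$.} For fixed $\ell$ and $\nu$, summation over $c$ removes the equation in \eqref{triples}. We split $d_2$ into classes modulo $a_2$ and use $g_\nu(-d_2-na_2,a_2)=e(-n\nu/4)g_\nu(-d_2,a_2)$. With $\theta=d_2/a_2-d_1/a_1$, we are left with
\begin{equation}\label{step3}
\sideset{}{^*}\sum_{d_1\Mod{a_1}}\ \sideset{}{^*}\sum_{d_2\Mod{a_2}}g_\nu(d_1,a_1)g_\nu(-d_2,a_2)\sum_{n\in\mathbb{Z}}e\Bigl(-\frac{n\nu}{4}\Bigr)F\bigl(a_1a_2(\theta+n)\bigr).
\end{equation}
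By Poisson summation the inner sum equals
\[
\frac{1}{|a_1a_2|}\sum_{q\equiv\nu\Mod4}e\Bigl(\frac{q\theta}{4}\Bigr)\widehat F\Bigl(\frac{q}{4a_1a_2}\Bigr).
\]
So \eqref{upsilon} turns \eqref{step3} into $\sum_{q\equiv\nu\Mod4}\upsilon_{|a_1|}(q)\upsilon_{|a_2|}(q)\widehat F(q/(4a_1a_2))$. The lemma follows on summing over $\nu$ and $\ell$.
\end{proof}

\section{The second moment and sums of Kloosterman sums}\label{sec:Kloost}

Call a function $f$ \emph{admissible} if it is real on $\R$ and
\begin{equation}\label{admissible}
f(u)=\int_{\R}\kappa(y)e^{2iuy}dy,
\end{equation}
where $\kappa$ is smooth, is supported in $[-1,1]$ and satisfies $\kappa^{(n)}\ll_n1$ for $n\ge0$. Such an $f$ is entire and decays rapidly in horizontal strips. Hence
\begin{equation}\label{hdef}
h(r)=f\Bigl(\frac{r-T}{G}\Bigr)+f\Bigl(\frac{-r-T}{G}\Bigr)
\end{equation}
may be used in \eqref{Kuz}. The off-diagonal terms of the second moment have the form
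\begin{equation}\label{Kdef}
\K=\sum_{m,n\ge1}\frac{V(m/N_1,n/N_2)}{m^{1/2+it}n^{1/2-it}}\sum_{c\ge1}\frac{S(m^2,n^2;c)}{c}\check h\Bigl(\frac{4\pi mn}{c}\Bigr),
\end{equation}
where $V$ is a bump function and $N_1,N_2\ge1$.

\begin{prop}\label{prop:key}
Let $f$ be admissible, and suppose that $Z\le G\le T/Z$, $|t|\le T^8$ and
\begin{equation}\label{length}
N_1N_2\lesssim(1+|t|)(\Delta+TG).
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(I)] $|t|\ge ZT/G$;
\item[(II)] $|t|\le T/(ZG)$, $N_1=N_2$, and $\kappa$ vanishes on $[-1/4,1/4]$.
\end{enumerate}
Then
\[
\K\lesssim\Bigl(|t|+\frac TG\Bigr)\Bigl(1+\frac{\Delta}{TG}\Bigr)^{1/2}+\bigl(TG(1+|t|)\bigr)^{1/2}.
\]
\end{prop}

These hypotheses remain in force in Sections \ref{sec:transforms} and \ref{sec:proofprop}.

\section{Integral transforms}\label{sec:transforms}

For $x>0$ put
\[
\omega(x)=\sqrt{x^2+4T^2}-x,\qquad\phi(x)=\omega(x)-2T\arsinh(2T/x).
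\]
A direct computation gives
\begin{equation}\label{omega}
x\phi'(x)=\omega(x),\qquad\omega(x)^2+2x\,\omega(x)=4T^2.
\end{equation}

\begin{lem}\label{lem:bessel}
We have $\check h(x)\ll T^2x^{3/4}$ for $x\le1$. There are bump functions $w_Y$ such that, uniformly for $x>0$,
\[
\check h(x)=\frac{TG}{\sqrt x}\sum_{Y}\Re\Bigl(e^{ix+i\phi(x)}w_Y\Bigl(\frac xY\Bigr)\Bigr)+O(T^{-A}).
\]
Here $Y$ runs over the powers of $2$ with $Y>TG/2$, and in case \textup{(II)} also $Y<32TG$.
\end{lem}

\begin{proof}
For the first claim, move the contour in the first integral in \eqref{hcheck} to $\Im r=-3/8$.

In the second expression in \eqref{hcheck}, the two terms of \eqref{hdef} contribute equally. Since $G\le T/Z$, the function $r(\tanh(\pi r)-1)f((r-T)/G)$ and its second derivative have negligible $L^1$-norms. So we may replace $\tanh(\pi r)$ by $1$ in the first term. Fourier inversion gives
\[
\check h(x)=\frac{4TG}{\pi}\,\Re\int_{\R}e^{i(x\cosh v-2Tv)}\kappa^*(Gv)\,dv+O(T^{-A}),\qquad\kappa^*=\kappa+\frac{iG}{2T}\kappa',
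\]
where we used $\kappa^*(-y)=\overline{\kappa^*(y)}$.

Put $v=y/G$ and insert the partition of unity $U(x/Y)$. If $Y\le TG/2$, then $|x\sinh v-2T|\ge T/2$ on the support. The integral is then negligible by Lemma \ref{lem:SP}(a) with $\lambda=T/G$. In case (II) with $Y\ge32TG$ we have $|x\sinh v-2T|\gg Y/G$, and the same follows with $\lambda=Y/G^2$. For the remaining $Y$ we extract the factor $e^{ix}$ and apply Lemma \ref{lem:SP}(b) with $\lambda=Y/G^2$ and $s=\log(x/Y)$. The stationary point is given by $\sinh v=2T/x$, and there $x(\cosh v-1)-2Tv=\phi(x)$.
\end{proof}

Only the values $Y\ll N_1N_2$ contribute to \eqref{Kdef}, because $c\ge1$. Fix such a $Y$ and put
\begin{equation}\label{params}
\begin{gathered}
\Lambda=\max\Bigl(|t|,\frac{T^2}{Y}\Bigr),\qquad C=\frac{N_1N_2}{Y},\qquad K_1=\frac{\Lambda C}{N_1},\qquad K_2=\frac{\Lambda C}{N_2},\\
z_0=\frac{C}{K_1K_2}=\frac{Y}{\Lambda^2},\qquad P=1+\frac{\Delta}{Y},\qquad Q=\frac{P}{z_0}.
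\end{gathered}
\end{equation}
All these quantities lie between $T^{-O(1)}$ and $T^{O(1)}$, and $\Lambda\gg Z$.

Let $x\asymp Y$, with arbitrary fixed implied constants. In the next two displays, $o(1)$ denotes a function which tends to zero as $T\to\infty$ together with each of its derivatives in $\log x$. Since $T/Y\ll1/Z$,
\begin{equation}\label{omegaasymp}
\omega(x)=\frac{2T^2}{x}(1+o(1)),\qquad\phi(x)=-\frac{2T^2}{x}(1+o(1)).
\end{equation}
Thus $\omega\ll|t|/Z$ in case (I), and $t\ll\omega/Z$ in case (II). In both cases $\omega-t$ and $\omega+t$ have size $\asymp\Lambda$ and constant signs, which we call $\sigma_1$ and $\sigma_2$. Define
\begin{equation}\label{zdef}
z=\frac{\pi x}{\omega(x)^2-t^2}=(1+o(1))\cdot\begin{cases}-\pi x/t^2&\hbox{in case (I)},\\ \pi x^3/(4T^4)&\hbox{in case (II)}.\end{cases}
\end{equation}
As a function of $\log x$, the quantity $\log|z|$ has derivative close to $1$ or to $3$ and bounded higher derivatives. We may therefore regard $x$ and $\omega$ as functions of $z$ on the range $\sgn z=\sigma_1\sigma_2$, $|z|\asymp z_0$. On this range put
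\[
\psi(z)=\phi(x)+t\log\Bigl|\frac{\omega+t}{\omega-t}\Bigr|-2\omega,\qquad\vartheta(z)=\psi(z)-\frac{\pi}{2z}.
\]

Poisson summation in $m$ and $n$ leads to the integral
\[
\mathcal{I}(k_1,k_2,c)=\iint V\Bigl(\frac m{N_1},\frac n{N_2}\Bigr)w_Y\Bigl(\frac{4\pi mn}{cY}\Bigr)\Bigl(\frac nm\Bigr)^{it}e^{i\phi(4\pi mn/c)}e\Bigl(-\frac{k_1m+k_2n}{c}\Bigr)\frac{dm\,dn}{mn},
\]
which vanishes unless $c\asymp C$.

\begin{lem}\label{lem:I}
There is a bump function $W$ of three variables such that
\[
\mathcal{I}(k_1,k_2,c)=\frac1\Lambda\Bigl|\frac{k_1}{k_2}\Bigr|^{it}e^{i\psi(c/(k_1k_2))}W\Bigl(\frac{\sigma_1k_1}{K_1},\frac{\sigma_2k_2}{K_2},\frac cC\Bigr)+O\Bigl(\frac{T^{-A}}{(1+|k_1|)^2(1+|k_2|)^2}\Bigr).
\]
The main term is understood to be zero outside the support of $W$, in particular when $k_1k_2=0$.
\end{lem}

\begin{proof}
Put $m=N_1e^{y_1}$ and $n=N_2e^{y_2}$, and write
\[
x=4\pi mn/c,\qquad\beta_1=2\pi k_1m/c,\qquad\beta_2=2\pi k_2n/c.
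\]
The phase is $\Phi=\phi(x)+t\log(n/m)-\beta_1-\beta_2$, and
\begin{equation}\label{gradient}
\frac{\partial\Phi}{\partial y_1}=\omega(x)-t-\beta_1,\qquad\frac{\partial\Phi}{\partial y_2}=\omega(x)+t-\beta_2.
\end{equation}
Note that $|\beta_i|\asymp\Lambda|k_i|/K_i$. Suppose that $\sigma_ik_i/K_i\notin[1/b_1,b_1]$ for a large constant $b_1$. Then $|\partial\Phi/\partial y_i|\asymp\Lambda(1+|k_i|/K_i)$, and the higher derivatives in $y_i$ are bounded by the same quantity. Lemma \ref{lem:SP}(a) gives $\mathcal{I}\ll(\Lambda(1+|k_i|/K_i))^{-A}$. Taking the geometric mean of the two bounds when both apply, we obtain the stated error term.

Now regard $k_1,k_2,c$ as real variables with $\sigma_ik_i/K_i\in[1/(2b_1),2b_1]$ and $c\asymp C$. By \eqref{omegaasymp}, the function $(\Phi-t\log(N_2/N_1))/\Lambda$ equals
\begin{align*}
&\sgn(t)\bigl(p_1e^{y_1}-y_1-p_2e^{y_2}+y_2\bigr)&&\hbox{in case (I)},\\
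&-\bigl(p_0e^{-y_1-y_2}+p_1e^{y_1}+p_2e^{y_2}\bigr)&&\hbox{in case (II)},
\end{align*}
up to an error which tends to zero with all its derivatives for bounded $y$. Here $p_0,p_1,p_2$ are monomials in $|k_1|/K_1$, $|k_2|/K_2$ and $c/C$, and they lie in a fixed compact subset of $(0,\infty)$. Each of the two displayed functions has exactly one stationary point, and this point is bounded and nondegenerate. By compactness, Lemma \ref{lem:SP}(b) applies for large $T$ with $d=2$, $\lambda=\Lambda$ and $s=(|k_1|/K_1,|k_2|/K_2,c/C)$.

At the stationary point of $\Phi$ we have $\beta_1=\omega-t$ and $\beta_2=\omega+t$, by \eqref{gradient}. Since $\pi x=\beta_1\beta_2c/(k_1k_2)$, the numbers $x$ and $z=c/(k_1k_2)$ are related by \eqref{zdef}. Since $n/m=\beta_2k_1/(\beta_1k_2)$, the stationary value is $t\log|k_1/k_2|+\psi(z)$. Finally, we multiply the amplitude by smooth cutoffs in $\sigma_ik_i/K_i$ that equal $1$ on $[1/b_1,b_1]$.
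\end{proof}

\begin{lem}\label{lem:J}
For a bump function $g$ and real $n$,
\[
\int_{\sgn z=\sigma_1\sigma_2}g\Bigl(\frac{|z|}{z_0}\Bigr)e^{i\vartheta(z)}e\Bigl(-\frac{nz}{4}\Bigr)\frac{dz}{|z|}\ll P^{-1/2}\Bigl(1+\frac{|n|}{Q}\Bigr)^{-2}.
\]
\end{lem}

\begin{proof}
By \eqref{omega} and \eqref{zdef},
\[
d\psi=\omega\frac{dx}{x}-\frac{2\omega^2}{\omega^2-t^2}\,d\omega=\omega\frac{dz}{z}.
\]
Using \eqref{zdef} and \eqref{omega} once more, we find
\begin{equation}\label{thetaprime}
z\vartheta'(z)=\omega+\frac{\pi}{2z}=\frac{2x\omega+\omega^2-t^2}{2x}=\frac{4T^2-t^2}{2x}.
\end{equation}
The derivative of $\log|zx|$ with respect to $\log|z|$ is close to $2$ in case (I) and close to $4/3$ in case (II). Therefore
\[
z^2|\vartheta''(z)|\asymp\Delta/Y,\qquad z^\nu\vartheta^{(\nu)}(z)\ll_\nu\Delta/Y\quad(\nu\ge1).
\]
The trivial bound and the second derivative test show that the integral is $O(P^{-1/2})$. If $|n|$ exceeds a large multiple of $Q$, then the linear term dominates the derivative of the phase. Two integrations by parts then give $O((|n|z_0)^{-2})=O(P^{-2}(|n|/Q)^{-2})$.
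\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proofprop}

By Weil's bound and the first claim of Lemma \ref{lem:bessel}, we may restrict \eqref{Kdef} to $c\le T^{O(1)}$ with an error $O(1)$. We then insert the second claim. The conjugate terms coming from the real part are of the same type, with $(t,V)$ replaced by $(-t,\overline V)$. It therefore suffices to bound $O(\log T)$ sums $\K_Y$, obtained from \eqref{Kdef} on replacing $\check h(x)$ by $TGx^{-1/2}e^{ix+i\phi(x)}w_Y(x/Y)$.

Since $e^{ix}=e(2mn/c)$ for $x=4\pi mn/c$, Lemma \ref{lem:poisson} gives
\[
\K_Y=\frac{TG}{\sqrt{4\pi}}\sum_{k_1,k_2\in\mathbb{Z}}\ \sum_{c\asymp C}\frac{R(k_1,k_2;c)}{c^{3/2}}\,\mathcal{I}(k_1,k_2,c).
\]
We insert Lemma \ref{lem:I}. Its error term contributes a negligible amount, since $|R|\le c^2$. Next we apply Lemma \ref{lem:sumc} with
\[
F(c)=\frac1c\,e^{i\vartheta(c/(k_1k_2))}W\Bigl(\frac{\sigma_1k_1}{K_1},\frac{\sigma_2k_2}{K_2},\frac cC\Bigr).
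\]
Write $k_i=\sigma_i\ell a_i$, now with $a_i\ge1$, and substitute $c=k_1k_2z$ in $\widehat F$. This gives
\begin{equation}\label{KY1}
\K_Y\ll1+\frac{TG}{\Lambda}\sum_{\ell\ll K_1}\sum_{q\in\mathbb{Z}}\biggl|\sum_{a_1,a_2\ge1}\frac{\upsilon_{a_1}(q)\upsilon_{a_2}(q)}{a_1^{1/2-it}a_2^{1/2+it}}\,\mathcal{J}\Bigl(\frac{\ell a_1}{K_1},\frac{\ell a_2}{K_2},q\ell^2\Bigr)\biggr|,
\end{equation}
where
\[
\mathcal{J}(x_1,x_2,n)=\int_{\sgn z=\sigma_1\sigma_2}W\Bigl(x_1,x_2,x_1x_2\frac{|z|}{z_0}\Bigr)e^{i\vartheta(z)}e\Bigl(-\frac{nz}{4}\Bigr)\frac{dz}{|z|}.
\]

The phase in $\mathcal{J}$ does not depend on $x_1,x_2$, so these variables can be separated at no cost. For a suitable fixed real bump function $U_0$, Mellin inversion gives
\[
W(x_1,x_2,x_1x_2x_3)=U_0(x_1)U_0(x_2)\int_{\R^2}x_1^{iy_1}x_2^{-iy_2}W_y(x_3)\,dy,
\]
where $(1+|y|)^{A}W_y$ is a bump function for every $A$. Lemma \ref{lem:J} now yields
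\begin{equation}\label{KY2}
\K_Y\ll1+\frac{TG}{\Lambda\sqrt P}\int_{\R^2}\sum_{\ell\ll K_1}\sum_{q\in\mathbb{Z}}\frac{|B_q(K_1/\ell,t+y_1)B_q(K_2/\ell,t+y_2)|}{(1+|q|\ell^2/Q)^2}\,\frac{dy}{(1+|y|)^{A}}.
\end{equation}

By \eqref{length}, \eqref{params} and $Y\gg TG$,
\begin{equation}\label{K1K2}
K_1K_2=\frac{\Lambda^2N_1N_2}{Y^2}=\frac{N_1N_2}{Y+\Delta}\,Q\lesssim(1+|t|)Q.
\end{equation}
We also have $K_i(1+|t|)^{-A_0}\lesssim\sqrt Q$ for a suitable constant $A_0=A_0(\eta)$. In case (I) this holds because $|t|\ge Z$. In case (II) it follows from \eqref{K1K2}, because $K_1=K_2$.

We estimate the term $q=0$ in \eqref{KY2} by the first bound of Lemma \ref{lem:B} and \eqref{K1K2}. For the terms $q\ne0$ we use Cauchy's inequality and the second bound of that lemma, with $Q/\ell^2$ in place of $Q$. Altogether, the sum over $q$ is
\[
\lesssim\frac{(1+|y|)^{A_0+1}}{\ell}\Bigl(Q+\sqrt{Q(1+|t|)}\Bigr).
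\]
Consequently
\[
\K_Y\lesssim1+\frac{TG}{\Lambda\sqrt P}\Bigl(Q+\sqrt{Q(1+|t|)}\Bigr)
=1+\frac{TG}{Y}\Lambda\Bigl(1+\frac\Delta Y\Bigr)^{1/2}+TG\Bigl(\frac{1+|t|}{Y}\Bigr)^{1/2}.
\]
Since $Y\gg TG$ and $\Lambda\ll|t|+T/G$, the proposition follows. \qed

\begin{rema}\label{rem:limit}
In \eqref{KY1} we discarded the oscillation in $q$. For $|t|\le T$, $G=G_0$ and $Y\asymp TG$, the variable $q$ has size $Q\asymp TG$ and the phase has size $P\asymp T/G$. To go below $G_0$ by this method, one would need cancellation in the sum of $|\Zag_q(1/2+it)|^2$ against this phase. We have not been able to prove such cancellation.
\end{rema}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Put
\[
\E(G)=TG+\Bigl(|t|+\frac TG\Bigr)\Bigl(1+\frac{\Delta}{TG}\Bigr)^{1/2}.
\]
The function $\E(G)/G$ is decreasing, and the bound in Proposition \ref{prop:key} is $O(\E(G))$. We first prove the analogue of the theorem for the Dirichlet polynomials \eqref{Aj}.

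\begin{prop}\label{prop:poly}
If $Z\le G\le T/Z$, $|t|\le T^8$ and $1\le N^2\lesssim(1+|t|)(\Delta+TG)$, then
\[
\sum_{|t_j-T|\le G}\alpha_j|A_j(N,t)|^2\lesssim\E(G).
\]
\end{prop}

\begin{proof}
Let $A^{\mathrm{Eis}}(r)$ be the sum \eqref{Aj} with $\tau_{ir}$ in place of $\lambda_j$. Define a positive measure $\meas$ on $\R$ by
\[
\int g\,d\meas=\sum_j\alpha_j|A_j(N,t)|^2\bigl(g(t_j)+g(-t_j)\bigr)+\frac2\pi\int_{\R}\frac{|A^{\mathrm{Eis}}(r)|^2}{|\zeta(1+2ir)|^2}g(r)\,dr,
\]
and put $M(H)=\meas([T-H,T+H])$. We shall show that $M(G)\lesssim\E(G)$. By \eqref{LS},
\begin{equation}\label{apriori}
\meas([-X,X])\lesssim X^2+N^2\qquad(X\ge1).
\end{equation}
Let $G\le H\le T/Z$ and let $f$ be admissible. If (I) or (II) holds with $H$ in place of $G$, then \eqref{Kuz} and Proposition \ref{prop:key} give
\begin{equation}\label{smooth}
\int f\Bigl(\frac{r-T}{H}\Bigr)d\meas(r)\lesssim\E(H),
\end{equation}
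since the diagonal term is $O(TH)$.

From now on, fix an admissible $f\ge0$ with $f\ge1$ on $[-1,1]$, for which $\kappa$ is real, even and supported in $[-1/2,1/2]$. For example, $\kappa$ can be a multiple of $\kappa_0*\kappa_0$, where $\kappa_0\ge0$ is smooth, even, nonzero and supported in $[-1/4,1/4]$.

\emph{Step 1: long intervals.} Let $G_1=\max(G,T/(1+|t|))$. We claim that
\begin{equation}\label{long}
M(G_1)\lesssim\E(G_1).
\end{equation}
If $|t|\ge Z^2$, then $H=\max(G,ZT/|t|)$ satisfies $H\le T/Z$ and (I). Moreover $G_1\le H\le2ZG_1$. Positivity and \eqref{smooth} give $M(G_1)\le M(H)\lesssim\E(H)\le2Z\E(G_1)$. If $|t|<Z^2$, then $T/(2Z^2)\le G_1\le T$ and $N^2\lesssim T^2$. Here \eqref{apriori} gives $M(G_1)\lesssim T^2\lesssim\E(G_1)$.

If $G\ge G_1/Z$, then \eqref{long} already implies $M(G)\lesssim\E(G_1)\le Z\E(G)$.

\emph{Step 2: short intervals.} Suppose that $G<G_1/Z$, so that $G_1=T/(1+|t|)$. Let $J\ge0$ be the largest integer with $2^JG\le G_1/Z$. Let $f_0,\dots,f_J$ be the admissible functions obtained from \eqref{admissible} with $\kappa(y)$ replaced by
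\[
\kappa(2^{-\nu}y)\bigl(\Theta(y)-\Theta(2y)\bigr)\quad(0\le\nu<J),\qquad\kappa(2^{-J}y)\Theta(y)\quad(\nu=J).
\]
Since $\kappa\Theta=\kappa$, a telescoping sum shows that $f(u)=\sum_{\nu=0}^{J}2^{-\nu}f_\nu(2^{-\nu}u)$. Hence
\begin{equation}\label{LP}
M(G)\le\int f\Bigl(\frac{r-T}{G}\Bigr)d\meas(r)=\sum_{\nu=0}^{J}2^{-\nu}\int f_\nu\Bigl(\frac{r-T}{2^\nu G}\Bigr)d\meas(r).
\end{equation}

For $\nu<J$, the function $f_\nu$ and the length $H=2^\nu G\le T/(Z(1+|t|))$ satisfy (II). By \eqref{smooth}, each of these $O(\log T)$ terms is $\lesssim2^{-\nu}\E(2^\nu G)\le\E(G)$.

The term $\nu=J$ contains the frequencies excluded from Proposition \ref{prop:key}. For it we use only the bound $f_J(u)\ll(1+|u|)^{-A}$ and the positivity of $\meas$. If $|r-T|>G_1$, the argument of $f_J$ exceeds $Z$ in modulus, so this range is negligible by \eqref{apriori}. Since $2^{-J}\le2ZG/G_1$, the estimate \eqref{long} shows that the remaining range contributes
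\[
\ll2^{-J}M(G_1)\lesssim\frac{G}{G_1}\E(G_1)\le\E(G).
\]
Thus \eqref{LP} gives $M(G)\lesssim\E(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $|t|>T^7$ or if $T$ is bounded, then \eqref{main} follows from the convexity bound and $\sum_{t_j\le2T}\alpha_j\ll T^2$. So assume that $T$ is large and $|t|\le T^7$.

We have $|t|+T/G\ll TG$ when $|t|\le3T$, and $\Delta\ge TG$ otherwise. It therefore suffices to show that the moment is $\lesssim\E(G)$ and then to take $\eta$ small. If $G<Z$, we enlarge $G$ to $Z$. If $G>T/Z$, we cover the interval by $O(Z)$ intervals of length $T/Z$ with left endpoints in $[T,T+G]$. Moving the endpoint changes $\Delta$ by $O(TG)$. Both operations cost only a factor $Z^{O(1)}$, so we may assume that $Z\le G\le T/Z$.

Note that $T+|t|\ll\Delta+TG$. It follows that $\Cond(t_j,t)\ll(1+|t|)(\Delta+TG)$ for $T<t_j\le T+G$. It also follows that replacing $t$ by $t'\in[t-Z,t+Z]$ changes each of $1+|t|$, $\Delta+TG$ and $\E(G)$ by at most a factor $Z^{O(1)}$. Lemma \ref{lem:afe} and Proposition \ref{prop:poly} now prove \eqref{main}. The values of $G_0$ are found by comparing the terms of \eqref{main}.
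\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
Apply Lemma \ref{lem:afe} with $t=2t_j$. For all $t_j\in(T,T+1]$, the resulting ranges are contained in $N\ll ZT$ and $|t'-2T|\le Z+2$. For each such $N$ and $t'$, Proposition \ref{prop:poly} applies with $G=Z$ and $\Delta\ll ZT$. It gives the bound $\E(Z)\lesssim T$.
\end{proof}

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:proofasymp}

Let $\eta$ be small compared with $\delta$. Cut the Fourier transform of $f$ into dyadic pieces by means of $\Theta$. Since it decays rapidly, we get
\[
f(u)=\sum_{1\le2^\nu\le Z}f_\nu(2^\nu u)+O\bigl(T^{-A}(1+|u|)^{-A}\bigr)
\]
with admissible functions $f_\nu$. Replacing $G$ by $2^{-\nu}G$ and $\delta$ by $\delta/2$, we may assume that $f$ is admissible. Condition (I) then holds, and $|t|\ge T^{2\delta}$. Define $h$ by \eqref{hdef}. Up to negligible errors, all sums and integrals against $h$ may be restricted to $||r|-T|\le ZG$. In this range $|t\pm2r|\asymp T$.

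Put
\[
\V(y,r)=\frac1{\pi i}\int_{(2)}\prod_{\pm}\biggl(\frac{L_\infty(1/2\pm it+w,r)}{L_\infty(1/2\pm it,r)}\zeta(1\pm2it+2w)\biggr)y^{-w}e^{w^2}\frac{dw}{w}.
\]
The product of the completed $L$-functions at $1/2\pm it+w$ is even in $w$. Hence
\begin{equation}\label{afe2}
|L(\sym^2u_j,1/2+it)|^2=\sum_{m,n\ge1}\frac{\lambda_j(m^2)\lambda_j(n^2)}{m^{1/2+it}n^{1/2-it}}\V(mn,t_j).
\end{equation}
With $\tau_{ir}$ and $r$ in place of $\lambda_j$ and $t_j$, the right-hand side equals
\begin{equation}\label{eis}
|\zeta(1/2+it)\zeta(1/2+it+2ir)\zeta(1/2+it-2ir)|^2
\end{equation}
up to polar terms. These are negligible, since the poles have $|\Im w|\gg T^{2\delta}$.

We estimate \eqref{eis} by Weyl's bound for $\zeta(1/2+it)$, Cauchy's inequality, and Iwaniec's theorem \cite{Iw80} that $\int_X^{X+X^{2/3}}|\zeta(1/2+iy)|^4dy\ll X^{2/3+\epsilon}$. Its integral against $h(r)|\zeta(1+2ir)|^{-2}$ is then
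\[
\lesssim|t|^{1/3}(G+T^{2/3})\ll(TG|t|)^{1/2},
\]
where we used $G|t|\ge T$. So we may add the continuous spectrum to the moment.

Moving the contour to $\Re w=\eta$ or to $\Re w=A$ and using Stirling's formula, we find that for $|r-T|\le ZG$ and $y\gg1$
\[
\Bigl(y\frac{\partial}{\partial y}\Bigr)^{a}\Bigl(\frac{\partial}{\partial r}\Bigr)^{b}\V(y,r)\ll_{a,b}\frac{Z^3}{T^{b}}\Bigl(1+\frac{y}{|t|T^2}\Bigr)^{-A}.
\]
We insert $U(m/N_1)U(n/N_2)$ in \eqref{afe2} and discard the negligible terms with $N_1N_2>Z|t|T^2$. The remaining terms satisfy \eqref{length}, because $\Delta\asymp T^2$.

Since $ZG/T\le T^{-\delta/2}$, we may replace $\V(y,r)$ by a Taylor polynomial of bounded degree at $r=T$, with an error $O(T^{-A})$. Its term of degree $b$ gives rise to the admissible function $u^bf(u)$ and to the weight
\[
\frac{G^b}{b!}\,U(x_1)U(x_2)\frac{\partial^b\V}{\partial r^b}(N_1N_2x_1x_2,T),
\]
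which is $Z^3$ times a bump function. We apply \eqref{Kuz} to each term. By Proposition \ref{prop:key}, the Kloosterman sums contribute $\lesssim|t|(T/G)^{1/2}+(TG|t|)^{1/2}$. After we undo the Taylor expansion and the dyadic partition, the diagonal terms add up to
\begin{equation}\label{diag}
\frac{2}{\pi^2}\int_{T-ZG}^{T+ZG}f\Bigl(\frac{r-T}{G}\Bigr)\sum_{n\ge1}\frac{\V(n^2,r)}{n}\,r\,dr
\end{equation}
plus a negligible error.

The sum over $n$ is the integral defining $\V$ with $y^{-w}$ replaced by $\zeta(1+2w)$. Move the contour to $\Re w=-1/2+\eta$. The double pole at $w=0$ contributes $\mathcal{P}(r,t)$, and the poles at $w=\pm it$ are negligible. By Stirling's formula and the convexity bound for $\zeta$, the remaining integral is $\lesssim|t|(|t|T^2)^{-1/2}$. Its contribution to \eqref{diag} is $\lesssim G|t|^{1/2}\le(TG|t|)^{1/2}$. Extending the integral of $\mathcal{P}(r,t)$ to all $r>0$ completes the proof. \qed

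\end{document}
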